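\documentclass{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{example}{{\it Example}}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\Sl{\mathfrak{sl}}
\def\diag{{\rm diag}}
\def\phi{\varphi}
\def\ve{\varepsilon}

\title{Traceless $3\times3$ matrices as values of multilinear polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
We show that a multilinear Lie polynomial of any degree either vanishes on $\Sl_3(\C)$ or is surjective on it, and that the same holds for $\Sl_3(\R)$. This settles the Lie version of the L'vov--Kaplansky conjecture for complex and real $3\times3$ matrices. The complex case follows from a more general theorem on associative polynomials.

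A {\em multilinear polynomial} of degree $m$ and its {\em reverse} are expressions
$$f=\sum_{s\in S_m}a_s\,x_{s(1)}\cdots x_{s(m)},\qquad f^r=\sum_{s\in S_m}a_s\,x_{s(m)}\cdots x_{s(1)}$$
in noncommuting variables. We evaluate them on $3\times3$ matrices, and call $f$ {\em noncentral} if one of its values is not a scalar matrix. Throughout, $K$ is an algebraically closed field of characteristic different from $3$, and $\omega\in K$ is a primitive cube root of unity. Our results are as follows.

\begin{thm}\label{main}
Let $f$ be a noncentral multilinear polynomial over $K$ that satisfies one of the following conditions:
\begin{itemize}
\item[\rm(a)] the coefficients of $f$ lie in a subfield $k\subset K$ that does not contain $\omega$;
\item[\rm(b)] $f^r=\pm f$.
\end{itemize}
Then every matrix in $\Sl_3(K)$ is a value of $f$ on $M_3(K)$.
\end{thm}

For $K=\C$, condition (a) covers all polynomials with real coefficients. Condition (b) covers all Lie and Jordan polynomials, with arbitrary coefficients. There is also a version for real matrices.

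\begin{thm}\label{real}
Let $f$ be a real multilinear polynomial with $f^r=\pm f$, whose values on $M_3(\R)$ are traceless and not all zero. Then its set of values is $\Sl_3(\R)$.
\end{thm}

The L'vov--Kaplansky conjecture \cite[Problem 1.98]{Dn} says that the values of a multilinear polynomial on a matrix algebra form a vector space. Theorem \ref{main} proves it on $M_3(K)$ for every polynomial with traceless values that satisfies (a) or (b). The main special case is the following one.

\begin{cor}\label{lie}
Let $F$ be $K$ or $\R$. The set of values on $\Sl_3(F)$ of a multilinear Lie polynomial over $F$ is either $\{0\}$ or $\Sl_3(F)$.
\end{cor}

To see this, note that reversal changes the sign of each bracket, so $f^r=(-1)^{m-1}f$. For $m\ge2$ the values of $f$ are traceless and do not change when scalar matrices are added to the arguments. The case $m=1$ is trivial.

We do not prove the whole conjecture for $3\times3$ matrices. Theorem \ref{main} does not say which matrices of nonzero trace are attained, and without (a) or (b) we obtain only the following bound on possible exceptions.

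\begin{thm}\label{half}
Let $T_m$ be the space of multilinear polynomials of degree $m$ with traceless values on $M_3(K)$, taken modulo the identities of $M_3(K)$. The elements of $T_m$ whose set of values is not $\Sl_3(K)$ lie in finitely many linear subspaces of dimension at most $\frac12\dim T_m$.
\end{thm}

For $2\times2$ matrices over a quadratically closed field, the conjecture was proved by A.~Kanel-Belov, S.~Malev and L.~Rowen \cite{KMR2}. Malev showed that over any field the values of a polynomial that is noncentral on $2\times2$ matrices include $\Sl_2$ \cite{Mal}. Theorem \ref{main} is an analog of this statement in the next size. The conjecture is open for every size $n\ge3$ (see the survey \cite{BM}). It is known for complex polynomials of degree three, by K.~Dykema and I.~Klep \cite{DK} and D.~Vitas \cite{Vit}, and an asymptotic version was recently obtained in \cite{Asym}. For Lie polynomials, \v S.~\v Spenko proved it in degrees at most four \cite{Sp}.

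The closest earlier result is the theorem of Kanel-Belov, Malev and Rowen on $3\times3$ matrices \cite{KMR3}. It says that the set of values of a noncentral multilinear polynomial is Zariski dense in $\Sl_3(K)$ or in $M_3(K)$, or else consists of the matrices with eigenvalues $a,a\omega,a\omega^2$, possibly with scalars added. It does not decide whether a dense subset of $\Sl_3(K)$ arising in this way is all of $\Sl_3(K)$. The idea of combining the cyclic shifts of a tuple of matrix units is taken from \cite{KMR3}. We phrase it in terms of gradings, which were applied to the conjecture by I.~Gargate and T.~de Mello \cite{GM}.

The hardest conjugacy class to reach is that of $\diag(2,-1,-1)$, because its multiples have codimension three in $\Sl_3$. We restrict $f$ to tuples on which all its values are diagonal, so that only one equation has to be solved besides the one for the trace. Section \ref{prelim} collects the facts on multilinear forms and gradings that we need. In Section \ref{diag} we solve this equation, using a symmetry supplied by (a) or (b). In Section \ref{cyclic} we change one argument of a diagonal value and obtain all cyclic traceless matrices. Section \ref{nonreal} treats real matrices with nonreal eigenvalues, and the theorems are deduced in Section \ref{proofs}.

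\section{Preliminaries}\label{prelim}
In this section $F$ is an infinite field of characteristic different from $3$.

\subsection{Multilinear forms}
Let $X=V_1\times\dots\times V_m$ be a product of finite-dimensional vector spaces over $F$ with fixed bases. A multilinear form on $X$ is a polynomial of multidegree $(1,\dots,1)$ in the vector variables $x_i\in V_i$.

\begin{lemma}\label{factors}
Let $g$ be a nonzero multilinear form on $X$.

{\rm(i)} The irreducible factors of $g$ are multilinear forms in pairwise disjoint groups of variables. In particular, each $x_i$ occurs in exactly one factor.

{\rm(ii)} If an irreducible factor $\pi$ of $g$ does not divide a polynomial $h$, then there is $x\in X$ with $\pi(x)=0$ and $h(x)\ne0$.
\end{lemma}
\begin{proof}
The factors of a multihomogeneous polynomial are multihomogeneous, and their multidegrees add up. This gives (i).

For (ii), choose a coordinate $z$ that occurs in $\pi$, and denote the other coordinates on $X$ by $y$. Then $\pi=\alpha(y)z+\beta(y)$ with $\alpha\ne0$. For large $N$ we have $\alpha^Nh\equiv\tilde h(y)$ modulo $\pi$. Since $\pi$ divides neither $\alpha$ nor $h$, the polynomial $\tilde h$ is nonzero. Take $y$ with $\alpha(y)\tilde h(y)\ne0$, and put $z=-\beta(y)/\alpha(y)$.
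\end{proof}

We will use twice that a nonconstant rational function $R$ on $F^N$ is defined and nonconstant on some line parallel to a coordinate axis. Indeed, $R(y)-R(y')$ is a telescoping sum of differences in which only one coordinate changes, and one of these differences is a nonzero rational function of $(y,y')$.

\begin{lemma}\label{plane}
A multilinear map $X\to F^2$ whose values span $F^2$ is surjective.
\end{lemma}
\begin{proof}
The ratio of the two components is nonconstant. Hence the map takes linearly independent values at two points that differ in only one variable $x_i$. With the other variables fixed, it is a surjective linear map $V_i\to F^2$.
\end{proof}

On a multilinear hypersurface a slightly weaker statement holds.

\begin{lemma}\label{ratio}
Let $F=K$, and let $H\subset X$ be the zero set of an irreducible factor $\pi$ of a nonzero multilinear form. Let $p,q$ be multilinear forms on $X$ such that $q|_H\ne0$ and $p/q$ is nonconstant on $H$. Then for all $a\in K$, with at most two exceptions, there is $x\in H$ with $q(x)\ne0$ and $p(x)=aq(x)$.
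\end{lemma}
\begin{proof}
Write $\pi=\alpha z+\beta$ as above, where $z$ is a coordinate of $x_i$. Then $\alpha$ does not depend on $x_i$, and $\beta$ is linear and homogeneous in the remaining coordinates of $x_i$. Write $p=p'z+p''$ and $q=q'z+q''$ in the same way. Given $y$, define a point $x(y)$ by multiplying the remaining coordinates of $x_i$ by $\alpha(y)$ and putting $z=-\beta(y)$. Then $x(y)\in H$ for all $y$, and
$$P(y):=p(x(y))=\alpha p''-\beta p',\qquad Q(y):=q(x(y))=\alpha q''-\beta q'$$
have degree at most two in each coordinate.

Up to rescaling $x_i$, the points $x(y)$ fill the dense subset $\{\alpha\ne0\}$ of $H$. Thus $Q\ne0$ and $P/Q$ is nonconstant. Restricting to a suitable line parallel to a coordinate axis, we get linearly independent polynomials $P(t),Q(t)$ of degree at most two. They have at most one common root, and their ratio defines a surjective map $\P^1\to\P^1$. Every $a\in K$ other than the images of $\infty$ and of the common root is therefore attained at a finite $t$ with $Q(t)\ne0$.
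\end{proof}

\subsection{Gradings}
The rows and columns of matrices are indexed by residues $0,1,2$ modulo $3$, and $e_{jl}$ are the matrix units. The algebra $M_3(F)$ is graded by $\Z^3$, with $\deg e_{jl}=\ve_j-\ve_l$, where $\ve_0,\ve_1,\ve_2$ is the standard basis. Hence the value of a multilinear polynomial $f$ on a tuple of matrix units is either diagonal or a multiple of an off-diagonal matrix unit. For every matrix $E$ we also have the Leibniz rule
\begin{equation}\label{leib}
[E,f(x)]=\sum_{i=1}^mf(x_1,\dots,[E,x_i],\dots,x_m).
\end{equation}

\begin{lemma}\label{units}
If $f$ is noncentral, then its values on tuples of matrix units include a nonscalar diagonal matrix and a nonzero multiple of an off-diagonal matrix unit.
\end{lemma}
\begin{proof}
These values span the same space $S$ as all values of $f$, so one of the two kinds occurs. By (\ref{leib}), $S$ is stable under commutators with arbitrary matrices. The identities $[D,e_{jl}]=(d_j-d_l)e_{jl}$ for $D=\diag(d_0,d_1,d_2)$ and $[e_{jl},e_{lj}]=e_{jj}-e_{ll}$ show that $S$ contains matrices of both kinds. Hence both kinds occur in the spanning set.
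\end{proof}

We mostly use a coarser grading by $\Z/3$. Its component $M^d$ is spanned by the three units $e_{j,j+d}$, so that $M^0$ consists of the diagonal matrices. For $\kappa=(\kappa_1,\dots,\kappa_m)\in(\Z/3)^m$ put
$$X_\kappa=M^{\kappa_1}\times\dots\times M^{\kappa_m},\qquad|\kappa|=\kappa_1+\dots+\kappa_m.$$
Then $f(X_\kappa)\subset M^{|\kappa|}$.

Let $C=e_{01}+e_{12}+e_{20}$, and let $c$ be conjugation by $C$. Since $c(e_{jl})=e_{j-1,l-1}$, the automorphism $c$ permutes cyclically the three units in each $M^d$. Thus it acts on every $X_\kappa$, and $f(cx)=c(f(x))$.

\subsection{Conjugacy classes}\label{classes}
The set of values of $f$ is stable under conjugation and under multiplication by scalars. A matrix $A\in M_3(F)$ is {\em cyclic} if its minimal polynomial has degree three, or equivalently if $A-tI$ has rank at least two for all $t$ in the algebraic closure of $F$. Cyclic matrices with the same characteristic polynomial are conjugate over $F$.

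A nonzero traceless matrix that is not cyclic has invariant factors $t-a$ and $(t-a)(t+2a)$ for some $a\in F$. It is conjugate to $e_{01}$ if $a=0$, and to a multiple of $\diag(2,-1,-1)$ otherwise.

\section{Diagonal values}\label{diag}
In this section we work over $K$. The matrices
$$I,\qquad u=\diag(1,\omega,\omega^2),\qquad v=\diag(1,\omega^2,\omega)$$
form a basis of $M^0$, and $c$ multiplies them by $1,\omega,\omega^2$. If $|\kappa|=0$, we write the restriction of $f$ to $X_\kappa$ as
$$f=\phi I+pu+qv,$$
where $\phi,p,q$ are multilinear forms on $X_\kappa$. They satisfy
\begin{equation}\label{eigen}
\phi\circ c=\phi,\qquad p\circ c=\omega p,\qquad q\circ c=\omega^2q.
\end{equation}

A subvariety $H\subset X_\kappa$ with $|\kappa|=0$ will be called {\em good} for $f$ if
\begin{itemize}
\item either $\phi=0$ and $H=X_\kappa$, or $\phi\ne0$ and $H$ is the zero set of an irreducible factor of $\phi$;
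\item neither $p$ nor $q$ vanishes identically on $H$.
\end{itemize}
A good subvariety is irreducible, and $f$ takes traceless diagonal values on it. It is stable under $c$. Indeed, $c$ preserves $\phi$ and acts on each variable separately, so by Lemma \ref{factors} it preserves each irreducible factor of $\phi$ up to a constant. It follows from (\ref{eigen}) that $p/q$ is nonconstant on $H$.

\begin{prop}\label{good}
Under the hypotheses of Theorem \ref{main}, the polynomial $f$ has a good subvariety.
\end{prop}
\begin{proof}
We first construct an automorphism $\sigma$ of $K$ and a $\sigma$-semilinear bijection $\theta$ of $M_3(K)$ that preserves each $M^d$, fixes $I$, exchanges $u$ and $v$, and satisfies
\begin{equation}\label{sym}
f(\theta x_1,\dots,\theta x_m)=\pm\theta(f(x_1,\dots,x_m))
\end{equation}
with a sign independent of $x$.

In case (a), the field $k(\omega)$ has an automorphism over $k$ that takes $\omega$ to $\omega^2$. Extend it to an automorphism $\sigma$ of $K$, and let $\theta$ apply $\sigma$ to every entry.

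In case (b), let $\sigma$ be the identity and put $\theta(e_{jl})=e_{-l,-j}$. This map is transposition followed by conjugation by a permutation matrix, so it is an antiautomorphism. Therefore $\theta(f(x))=f^r(\theta x)$, which gives (\ref{sym}). In both cases the other properties are immediate.

By Lemma \ref{units} there is $\kappa$ with $|\kappa|=0$ for which $p$ and $q$ are not both zero. For a polynomial $h$ on $X_\kappa$ put $h^\theta(x)=\sigma^{-1}(h(\theta x))$. The map $h\mapsto h^\theta$ is a ring automorphism that preserves multidegrees, and (\ref{sym}) gives
$$\phi^\theta=\pm\phi,\qquad p^\theta=\pm q,\qquad q^\theta=\pm p.$$
Hence both $p$ and $q$ are nonzero. If $\phi=0$, then $X_\kappa$ is good.

Suppose that $\phi\ne0$. By (\ref{eigen}) the forms $\phi$ and $p$ are not proportional. They have the same degree and $\phi$ has no repeated factors, so some irreducible factor $\pi$ of $\phi$ does not divide $p$. The polynomial $\pi^\theta$ is an irreducible factor of $\phi$ in the same variables as $\pi$, hence it is proportional to $\pi$. Thus $\pi$ does not divide $p^\theta=\pm q$ either. By Lemma \ref{factors} its zero set is good.
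\end{proof}

\begin{example}\em
Without (a) or (b), one of the forms $p,q$ may vanish on $X_\kappa$ while the other does not. Let $f=xy-\omega yx$ and $\kappa=(1,2)$. For $x\in M^1$ and $y\in M^2$ we have $yx=c^{-1}(xy)$. The operator $1-\omega c^{-1}$ kills $u$ but not $v$, so $p=0$ and $q\ne0$.
\end{example}

\begin{prop}\label{double}
If $f$ has a good subvariety, then $\diag(2,-1,-1)$ is a value of $f$.
\end{prop}
\begin{proof}
This matrix equals $u+v$. If $H=X_\kappa$, it is a value by Lemma \ref{plane}. Otherwise Lemma \ref{ratio} shows that one of the three numbers $1,\omega,\omega^2$ equals $p(x)/q(x)$ for some $x\in H$ with $q(x)\ne0$. By (\ref{eigen}), after applying a power of $c$ to $x$ we have $p(x)=q(x)\ne0$. Then $f(x)=p(x)(u+v)$.
\end{proof}

\section{Cyclic values}\label{cyclic}
The nilpotent cyclic class requires no symmetry assumption.

\begin{prop}\label{nilp}
Let $f$ be a noncentral multilinear polynomial over $F$, where $F$ is $K$ or $\R$. Then $e_{01}+e_{12}$ is a value of $f$ on $M_3(F)$.
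\end{prop}
\begin{proof}
By Lemma \ref{units}, after a permutation of indices, a nonzero multiple of $e_{01}$ is the value of $f$ on a tuple of matrix units. This tuple lies in some $X_\kappa$ with $|\kappa|=1$. On $X_\kappa$ write
$$f=b_0e_{01}+b_1e_{12}+b_2e_{20}.$$
The multilinear forms $b_j$ are permuted cyclically by $c$, so all of them are nonzero. Conjugation by $\diag(t_0,t_1,t_2)$ preserves $X_\kappa$ and multiplies $b_j$ by $t_j/t_{j+1}$. Hence $b_0$ and $b_1$ are not proportional.

Choose a variable $x_i$ such that the irreducible factors of $b_0$ and $b_1$ containing it are not proportional. Let $\pi_j$ be the irreducible factor of $b_j$ that contains $x_i$. Up to constants, $c$ permutes $\pi_0,\pi_1,\pi_2$ cyclically, so no two of them are proportional. Thus $\pi_0$ does not divide $b_1b_2$. By Lemma \ref{factors} there is a point at which $b_0=0$ and $b_1b_2\ne0$. The value of $f$ there is nilpotent of rank two, hence conjugate to $e_{01}+e_{12}$.
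\end{proof}

All other cyclic classes meet a single plane of values.

\begin{prop}\label{pencil}
Suppose that $f$ has a good subvariety. Then there are a traceless diagonal matrix $A$ with distinct diagonal entries and an invertible matrix $B\in M^1$ such that every matrix $\lambda A+\mu B$ is a value of $f$.

If $K=\C$, the polynomial $f$ is real, and the good subvariety is the whole of $X_\kappa$, then $A$ and $B$ can be chosen real, and their real linear combinations are values of $f$ on $M_3(\R)$.
\end{prop}
\begin{proof}
Let $H\subset X_\kappa$ be good. For each $i$ consider the map
$$g_i:H\times M^{\kappa_i+1}\to M^1,\qquad g_i(x,y)=f(x_1,\dots,x_{i-1},y,x_{i+1},\dots,x_m).$$
For general $x\in H$ the diagonal matrix $f(x)$ is not scalar, so it does not commute with $C$. By (\ref{leib}),
$$\sum_ig_i(x,[C,x_i])=[C,f(x)]\ne0.$$
Fix $i$ with $g_i\ne0$. The automorphism $c$ acts on $H\times M^{\kappa_i+1}$ and permutes cyclically the three entries of $g_i$. Hence none of these entries vanishes identically. Since $H\times M^{\kappa_i+1}$ is irreducible, their product $\det g_i$ does not vanish identically either.

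The diagonal entries of $f(x)$ for $x\in H$ are $p\omega^j+q\omega^{-j}$. They are distinct whenever $p^3\ne q^3$, which holds for general $x$ because $p/q$ is nonconstant on $H$. Take a general point $(x,y)$, and put $A=f(x)$ and $B=g_i(x,y)$. Replacing $x_i$ by $\lambda x_i+\mu y$ gives the value $\lambda A+\mu B$. In the real case the point $(x,y)$ can be chosen real, because real points are Zariski dense in $X_\kappa\times M^{\kappa_i+1}$.
\end{proof}

\begin{cor}\label{allcyclic}
If $f$ has a good subvariety, then every cyclic traceless matrix that is not nilpotent is a value of $f$. In the real case of Proposition \ref{pencil}, every such real matrix with characteristic polynomial $t^3+at-b$, where $a\le0$, is a value of $f$ on $M_3(\R)$.
\end{cor}
\begin{proof}
In the proof of Proposition \ref{pencil} we may also require that $p(x)q(x)\ne0$. Then $A$ has characteristic polynomial $t^3+a_0t-\det A$, where $a_0=-3p(x)q(x)\ne0$. A direct expansion gives
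$$\det(tI-\lambda A-\mu B)=t^3+\lambda^2a_0\,t-(\lambda^3\det A+\mu^3\det B).$$
Given $(a,b)\ne(0,0)$, solve $\lambda^2a_0=a$ for $\lambda$, and then $\lambda^3\det A+\mu^3\det B=b$ for $\mu$.

The matrix $\lambda A+\mu B$ is cyclic. Indeed, if $\mu\ne0$, the minor of $\lambda A+\mu B-tI$ in rows $0,1$ and columns $1,2$ equals $\mu^2B_{01}B_{12}\ne0$. If $\mu=0$, then $\lambda\ne0$ and the eigenvalues are distinct.

For real $A$ we have $a_0=-\frac12{\rm tr}\,A^2<0$. So both equations have real solutions when $a\le0$.
\end{proof}

\section{Real matrices with nonreal eigenvalues}\label{nonreal}
Corollary \ref{allcyclic} leaves out the real matrices with $a>0$. They have a pair of nonreal eigenvalues. We reach them by using gradings modulo $2$, whose components are stable under transposition.

\begin{prop}\label{elliptic}
Under the hypotheses of Theorem \ref{real}, every real traceless matrix with a nonreal eigenvalue is a value of $f$ on $M_3(\R)$.
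\end{prop}
\begin{proof}
By Lemma \ref{units}, some tuple of matrix units has a nonzero traceless value $D=\diag(d_0,d_1,d_2)$. After a permutation of indices we may assume that $d_0\ne0$ and $d_1\ne d_2$. Indeed, if the entries are distinct, take any nonzero one as $d_0$; if they are $d,d,-2d$, take $d_0=d$.

Grade $M_3(\R)$ by $\Z/2$, declaring $e_{01},e_{02},e_{10},e_{20}$ odd and the other matrix units even. Let $Y$ be the product of homogeneous components that contains our tuple. The values of $f$ on $Y$ are even, so
$$f=\begin{pmatrix}-2\psi&0\\0&\psi I_2+N\end{pmatrix}\quad\text{on }Y,$$
where $\psi:Y\to\R$ and $N:Y\to\Sl_2(\R)$ are multilinear. Put $\delta=\det N$. The eigenvalues of $f$ are $-2\psi$ and $\psi\pm\sqrt{-\delta}$. At our tuple, $\psi\ne0$ and $\delta<0$.

We first find a point with $\psi=0$ and $\delta>0$. By (\ref{leib}), the span of $f(Y)$ is stable under commutators with even matrices. Thus it contains $[D,e_{12}]=(d_1-d_2)e_{12}$, and some tuple of matrix units in $Y$ has a nonzero multiple of $e_{12}$ as its value. Replace each unit $e_{jl}$ of this tuple by the space $\R e_{jl}+\R e_{lj}$, and let $Y'\subset Y$ be the product of these spaces. Reducing the $\Z^3$-grading modulo $2$, we see that $f(Y')\subset\R e_{12}+\R e_{21}$. The transposed tuple also lies in $Y'$, and its value is a nonzero multiple of $e_{21}$ because $f^r=\pm f$. By Lemma \ref{plane}, $e_{12}-e_{21}$ is a value on $Y'$. This gives the required point, and also all matrices with eigenvalues $0,\pm\sqrt{-s}$, $s>0$.

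Now fix $s>0$. The open sets $\{\delta>s\psi^2\}$ and $\{\delta<0\}$ in $Y$ are nonempty. Choose $x$ in the first and $x'$ in the second so that $\psi$ is nonzero at all the points
$$x^{(i)}=(x'_1,\dots,x'_i,x_{i+1},\dots,x_m),\qquad 0\le i\le m.$$
This is possible because each $\psi(x^{(i)})$ is a nonzero polynomial in $(x,x')$. Put $A_i=f(x^{(i)})/\psi(x^{(i)})$. The points $x^{(i-1)}$ and $x^{(i)}$ differ in only one variable, so the segment joining $A_{i-1}$ to $A_i$ lies in $f(Y)$.

Along the resulting broken line we have $\psi=1$, while $\delta$ passes continuously from a number greater than $s$ to a negative number. Hence $f$ has a value with eigenvalues $-2$ and $1\pm\sqrt{-s}$. Real multiples and conjugates of these values give all the remaining matrices.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{real} and \ref{half}}\label{proofs}
Under the hypotheses of Theorem \ref{main}, Proposition \ref{good} provides a good subvariety. We go through the classes listed in Subsection \ref{classes}. The zero matrix is a value. The matrix $e_{01}$ is a value by Lemma \ref{units}, and the multiples of $\diag(2,-1,-1)$ are values by Proposition \ref{double}. The cyclic traceless matrices are values by Proposition \ref{nilp} and Corollary \ref{allcyclic}. This proves Theorem \ref{main}. Note that conditions (a) and (b) were used only to find a good subvariety.

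Let $f$ be as in Theorem \ref{real}. By multilinearity its values on $M_3(\C)$ are traceless as well, so Proposition \ref{good} gives $\kappa$ such that the whole of $X_\kappa$ is good. The values of $f$ at real points of $X_\kappa$ span the plane of real traceless diagonal matrices, and by Lemma \ref{plane} they fill it. Lemma \ref{units} and Proposition \ref{nilp} give the two nonzero nilpotent classes. Any other real traceless matrix is cyclic, with characteristic polynomial $t^3+at-b\ne t^3$. For $a\le0$ it is a value by Corollary \ref{allcyclic}. For $a>0$ this polynomial has positive derivative on $\R$, so it has nonreal roots and Proposition \ref{elliptic} applies. This proves Theorem \ref{real}.

Finally, let $f\in T_m$, and suppose that its set of values is not $\Sl_3(K)$. If some $X_\kappa$ were good, then $f$ would be noncentral and the proof of Theorem \ref{main} would apply. So for every $\kappa$ with $|\kappa|=0$ one of the forms $p,q$ is zero. Let $\tau$ be a choice of one of the letters $p,q$ for each such $\kappa$, and let $W_\tau\subset T_m$ be the linear subspace on which all the chosen forms vanish. Then $f$ lies in one of the finitely many subspaces $W_\tau$.

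Let $\bar\tau$ be the opposite choice. An element of $W_\tau\cap W_{\bar\tau}$ has no nonscalar diagonal value on matrix units, so it is zero in $T_m$ by Lemma \ref{units}. For the antiautomorphism $\theta(e_{jl})=e_{-l,-j}$ and every multilinear polynomial $g$ we have $g^r(x)=\theta(g(\theta x))$. Thus reversal defines a linear involution of $T_m$. Since $\theta$ preserves each $X_\kappa$ and exchanges $u$ and $v$, this involution takes $W_\tau$ onto $W_{\bar\tau}$. Hence $2\dim W_\tau\le\dim T_m$, which proves Theorem \ref{half}.

\end{document}
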